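\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}

\title{Polychromatic Colorings for Four Integers: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Axenovich, Goldwasser, Lidick\'y, Martin, Offner, Talbot, and Young proved
that, given any four integers, one can 3-color $\Z$ so that all three colors
appear on each of their translates. This settled Newman's conjecture that a
set of four integers has codensity at most $1/3$. Their proof uses a computer
search. We give a short, self-contained proof without one.
\end{abstract}

\section{Introduction}

Let $S$ be a finite set of integers. Its \textit{translates} are the sets
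$n+S=\{n+s:s\in S\}$ with $n\in\Z$. A coloring of $\Z$ is
\textit{$S$-polychromatic} if no translate of $S$ misses a color, and the
\textit{polychromatic number} $p(S)$ is the greatest number of colors in such
a coloring.

Translating or reflecting $S$ does not change $p(S)$. Also $p(kS)\ge p(S)$
for every positive integer $k$, because if $\chi$ is $S$-polychromatic then
$n\mapsto\chi(\lfloor n/k\rfloor)$ is $kS$-polychromatic. Our subject is the
following theorem.

\begin{theorem}[Axenovich et al.~\cite{AGL19}]\label{main}
Every set $S$ of four integers satisfies $p(S)\ge 3$.
\end{theorem}

The proof in \cite{AGL19} reduces $S$ modulo an integer $m$ for which it
takes the form $\{0,u,v,u+v\}$, and then colors $\Z_m$ by constructions
spread over eight subcases. Sets of diameter at most 288 are checked by
computer; the authors remark that a proof by hand is possible but tedious. We
know of no other proof. Curl, Goldwasser, Sampson, and Young~\cite{CGSY20}
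later treated sets of two or three elements in $\Z_m$, and pointed out that
the analogue of Theorem~\ref{main} can fail in a finite cyclic group. For
large sets, see Alon, K\v{r}\'{\i}\v{z}, and Ne\v{s}et\v{r}il~\cite{AKN95}
and Harris and Srinivasan~\cite{HS16}.

Theorem~\ref{main} has a consequence for coverings. The \textit{codensity}
$c(S)$ is the infimum of the densities of the sets $T$ with $S+T=\Z$, and
$c_4$ is the supremum of $c(S)$ over sets of four integers.
Newman~\cite{New67} showed that $c(\{0,1,2,4\})=1/3$ and conjectured that
this is the largest value. Before \cite{AGL19}, Weinstein~\cite{Wei76} had
obtained $c_4<0.339934$, and Bollob\'as, Janson, and Riordan~\cite{BJR11} had
checked the conjecture up to diameter 22.

\begin{corollary}[\cite{AGL19}]\label{newman}
$c_4=1/3$.
\end{corollary}

We keep the modulus $m$ of \cite{AGL19}, but we do not insist on coloring
$\Z_m$. Split $S$ into two pairs, and wind $\Z$ around a circle so that the
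pairs span short arcs with antipodal midpoints. Either the three thirds of
the circle give the coloring, or one arc gives the first color and the other
two come from a bipartite graph on the remaining integers. The winding is
found by an averaging argument or by solving a linear equation. One family of
sets is left over, and a single explicit pattern colors it.

Several ingredients are borrowed. Besides the modulus, we take from
\cite{AGL19} the device of concatenating short words, and the word $012120$
is a rotation of one in their Table~1. Coloring integers by arcs of a circle
is standard in work on distance graphs and lonely runners; see \cite{PS24}.
Lemma~\ref{average} was suggested by the theorem of Doob and
Cvetkovi\'c~\cite{DC79} that a connected regular graph with least eigenvalue
greater than $-2$ is complete or an odd cycle. We prove what we need
directly.

Section~\ref{four} proves Theorem~\ref{main}. Section~\ref{cover} recalls how
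Corollary~\ref{newman} follows.

\section{Sets of Cardinality Four}\label{four}

For $t\in\R$, write $\{t\}$ for the fractional part of $t$ and $\|t\|$ for
its distance to the nearest integer. The first lemma constructs the
colorings, and the next two find parameters for it.

\begin{lemma}\label{color}
Let $S=\{0,d\}\cup\{u,u+e\}$ be a set of four integers with $d,e>0$. Suppose
$\theta,x,y\in\R$ satisfy $|x|,|y|\le 1/3$ and
\begin{equation}\label{wind}
\theta d\equiv x,\qquad \theta e\equiv y,\qquad
\theta u\equiv\frac{1+x-y}{2}\pmod 1 .
\end{equation}
Then $p(S)\ge 3$ under any one of the following conditions:
\[
\text{(i) } |x|+|y|\ge 1/3;\qquad
\text{(ii) $d$ and $e$ are odd;}\qquad
\text{(iii) } ex\ne dy.
\]
\end{lemma}

\begin{proof}
Map $\Z$ to the circle $\R/\Z$ by $n\mapsto\theta n$. Up to a rotation, any
translate of $S$ has its first pair sent to $\pm x/2$ and its second pair to
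$1/2\pm y/2$. These points cut the circle into gaps of lengths
\[
|x|,\ \lambda,\ |y|,\ \lambda,
\qquad\text{where }\lambda=\frac{1-|x|-|y|}{2}.
\]
A half-open arc that is at least as long as every gap must contain one of the
points. If (i) holds, then all gaps are at most $1/3$, so
$n\mapsto\lfloor 3\{\theta n\}\rfloor$ is $S$-polychromatic.

Suppose (i) fails, so that $\lambda>1/3\ge|x|,|y|$. Give color 0 to
\[
A=\{n\in\Z:\{\theta n\}<\lambda\}.
\]
Every translate of $S$ meets $A$, since no gap exceeds $\lambda$. Points from
different pairs are at least $\lambda$ apart on the circle, so $A$ meets only
one of the two pairs. The other pair is therefore an edge of the graph
$\Gamma$ on $\Z\setminus A$ that joins integers differing by $d$ or $e$. It
suffices to show that $\Gamma$ is bipartite, for then we can color it
properly with colors 1 and 2.

Under (ii), parity gives a bipartition. Assume (iii). If $n$ and $n+d$ are
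vertices of $\Gamma$, then $\{\theta(n+d)\}-\{\theta n\}-x$ is an integer of
absolute value less than $(1-\lambda)+\lambda=1$, so it is zero. Thus a step
of $d$ in $\Gamma$ changes $\{\theta n\}$ by exactly $x$, and likewise a step
of $e$ changes it by exactly $y$. Consider a closed walk, and let $i$ and $j$
be its numbers of $d$-steps and $e$-steps, counted with sign. Then
\[
id+je=0\qquad\text{and}\qquad ix+jy=0 .
\]
By (iii), $i=j=0$, so the walk has even length.
\end{proof}

\begin{lemma}\label{average}
Let $u$ and $v$ be nonzero elements that together generate $\Z_m$, where
$m\ne5$. Then $\|ku/m\|+\|kv/m\|\ge 2/3$ for some integer $k$.
\end{lemma}

\begin{proof}
Suppose first that $v=\pm2u$ in $\Z_m$; the case $u=\pm 2v$ is symmetric.
Then $m\ge3$ and $u$ is a generator, so we can choose $k$ with
$ku/m\equiv t\pmod 1$, where $t=\lfloor m/3\rfloor/m$. As $m\ne5$, we have
$2/9\le t\le1/3$, and so $\|t\|+\|2t\|=\min\{3t,1-t\}\ge2/3$.

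Otherwise, choose $k\in\Z_m$ uniformly at random and put $C=\cos(2\pi ku/m)$
and $D=\cos(2\pi kv/m)$. The mean of $\cos(2\pi kw/m)$ is 1 if $w=0$ in
$\Z_m$, and is 0 for all other $w$. Since $u$, $v$, $2u\pm v$, and $2v\pm u$
are nonzero, the product formula for cosines gives
\[
\E[C]=\E[D]=\E[C^2D]=\E[CD^2]=0,\quad
\E[C^2],\E[D^2]\ge\tfrac12,\quad \E[CD]\ge0 .
\]
The weight $W=(1-C)(1-D)$ is nonnegative and has mean $1+\E[CD]>0$, while
\[
\E[W(1+C+D)]=\E[1-C^2-D^2-CD+C^2D+CD^2]\le0 .
\]
Hence $C+D\le-1$ for some $k$. With $\alpha=\|ku/m\|$ and $\beta=\|kv/m\|$,
this reads
\[
2\cos\bigl(\pi(\alpha+\beta)\bigr)\cos\bigl(\pi(\alpha-\beta)\bigr)\le-1 .
\]
The second cosine lies in $[0,1]$, so the first is at most $-1/2$, and
$\alpha+\beta\ge2/3$.
\end{proof}

\begin{lemma}\label{pair}
Let $S=\{0,d\}\cup\{u,v\}$ be a set of four integers with $\gcd(d,u,v)=1$,
such that $d$, $e=v-u$, and $m=u+v-d$ are positive. Suppose that $m\ne5$ and
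that $m$ divides neither $u$ nor $v$. Then $p(S)\ge3$ if
\begin{enumerate}
\item[(a)] $d$ and $e$ are odd, or
\item[(b)] $\gcd(d,e)=1$ and $m\le3(d+e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $d\equiv u+v\pmod m$, the elements $u$ and $v$ generate $\Z_m$.
Lemma~\ref{average} gives $\theta=k/m$ with $\theta u\equiv1/2+X$ and
$\theta v\equiv1/2+Y\pmod1$, where $|X|+|Y|\le1/3$. Then $x=X+Y$ and $y=Y-X$
satisfy \eqref{wind}, and $|x|,|y|\le1/3$.

By Lemma~\ref{color}, we are done unless (ii) and (iii) both fail. In that
event (a) fails, so (b) holds, $d+e$ is odd, and $m=2u+e-d$ is odd. The
numbers $mx$ and $my$ are integers, $ex=dy$, and $\gcd(d,e)=1$, so
$(mx,my)=t(d,e)$ for an integer $t$. If $t=0$, then \eqref{wind} gives
$ku/m\equiv1/2\pmod 1$, which is impossible for odd $m$. Therefore
$|x|+|y|\ge(d+e)/m\ge1/3$, and (i) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
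By translating, reflecting, and removing a common factor, we may assume that
\[
S=\{0,\ a,\ a+b,\ a+b+c\},\qquad a,b,c\ge1,\quad a\le c,\quad \gcd(a,b,c)=1 .
\]
We apply Lemma~\ref{pair} to two pairings of $S$. In both, $v=a+b+c$.
\[
\begin{array}{c|cccc}
\text{pairing} & d & u & e & \text{modulus}\\ \hline
\text{I}  & a   & a+b & c   & a+2b+c\\
\text{II} & a+b & a   & b+c & a+c
\end{array}
\]
For pairing I the modulus exceeds $u$ and $v$, so it divides neither. For
pairing II it divides neither provided that $a+c\nmid b$. From now on $m$
denotes $a+2b+c$.

\medskip\noindent
\textbf{Case 1 ($a+c$ is even):} Both moduli are even, so neither is 5. If
$a$ and $c$ are odd, apply Lemma~\ref{pair}(a) to pairing I. If they are
even, then $b$ is odd, so $a+c\nmid b$ and Lemma~\ref{pair}(a) applies to
pairing II.

\medskip\noindent
\textbf{Case 2 ($a+c$ is odd and $c\ne2a$):} Let $g=\gcd(a,c)$, and write
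$a=ga_0$, $c=gc_0$, and $N=a_0+c_0$. Then $g$, $N$, and $m$ are odd. The
condition $c\ne2a$ gives $c_0\ge3$ and $m\ne5$.

If $m\le3N$, then $gN=a+c<3N$ forces $g=1$, and Lemma~\ref{pair}(b) applies
to pairing I.

If $m>3N$, we use Lemma~\ref{color} directly. Fix integers $i,j$ with
$c_0i-a_0j=1$. For $t\in\Z$ put
\[
\xi=a_0t+mi,\qquad \eta=c_0t+mj,\qquad\text{so that}\qquad
c_0\xi=m+a_0\eta .
\]
Raising $t$ by 1 raises $\eta$ by $c_0$ and changes the parity of $\xi+\eta$.
So we can choose $t$ with $\xi+\eta$ odd and
$-N\le\eta<-N+2c_0=c_0-a_0$. Then $|\eta|\le N<m/3$ and $\xi>-N>-m/3$. Also
$\xi\le m/3$, since this is equivalent to
\[
a_0\eta\le(c_0-3)\,m/3 .
\]
That inequality is clear if $\eta\le0$. If $\eta>0$, then the odd number
$c_0-a_0$ is at least 3, so $c_0\ge4$ and $\eta\le c_0-2\le2(c_0-3)$. Now use
$2a_0<N<m/3$.

As $g$ is odd and coprime to $b$, it is coprime to $m$. Choose $k$ with
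$kg\equiv t\pmod m$. Modulo $m$ we then have
\[
ka\equiv\xi,\qquad kc\equiv\eta,\qquad 2k(a+b)=k(m+a-c)\equiv\xi-\eta .
\]
Both $m$ and $\xi-\eta$ are odd, so $k(a+b)\equiv(m+\xi-\eta)/2\pmod m$. Thus
$(\theta,x,y)=(k,\xi,\eta)/m$ satisfies \eqref{wind} for pairing I. Condition
(iii) holds because $cx-ay=g\ne0$.

\medskip\noindent
\textbf{Case 3 ($a+c$ is odd and $c=2a$):} Here $a$ is odd and $\gcd(a,b)=1$.
If $3\nmid b$, then Lemma~\ref{pair}(b) applies to pairing II, whose modulus
is $3a$ and whose differences $a+b$ and $2a+b$ are coprime.

If $3\mid b$, then $m=3a+2b$ is coprime to $a$ and has the form $9+6h$ with
$h\ge0$. Choose $k$ with $ka\equiv2\pmod m$. Then $kb\equiv-3$, so
$kS\equiv\{0,2,-1,3\}\pmod m$, which is a translate of $\{0,1,3,4\}$. Let $w$
be the coloring of $\Z_m$ given by the word $012120201$ followed by $h$
copies of $012120$. Each block is followed cyclically by $0121$, so the
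colors on a translate of $\{0,1,3,4\}$ are as follows, according to the block
in which the translate starts.
\begin{center}
\small
\begin{tabular}{l|l}
block & colors on the translates\\ \hline
012120    & 0112, 1220, 2100, 1201, 2012, 0021\\
012120201 & 0112, 1220, 2102, 1220, 2001, 0210, 2001, 0112, 1021
\end{tabular}
\end{center}
Every entry contains all three colors, so $n\mapsto w(kn\bmod m)$ is
$S$-polychromatic.
\end{proof}

\section{Colorings and Coverings}\label{cover}

For completeness we include the deduction of Newman's conjecture, which
follows \cite{AGL19}.

\begin{proof}[Proof of Corollary~\ref{newman}]
Let $|S|=4$, take an $S$-polychromatic 3-coloring, and fix an integer $L$
larger than the diameter of $S$. Two of the intervals $[jL,(j+1)L)$, say
those with indices $j_1<j_2$, carry the same pattern of colors. Repeating the
coloring of $[j_1L,j_2L)$ periodically creates no new pattern of length $L$,
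so it gives a periodic $S$-polychromatic 3-coloring. One of its color classes
$T$ has density at most $1/3$. For each $n\in\Z$ the set $-n+S$ meets $T$,
which means that $n\in S+(-T)$. Hence $c(S)\le1/3$. Equality holds for
$S=\{0,1,2,4\}$ by \cite{New67}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AKN95}
N. Alon, I. K\v{r}\'{\i}\v{z}, and J. Ne\v{s}et\v{r}il, How to color shift
hypergraphs, \textit{Studia Sci. Math. Hungar.} 30 (1995) 1--11.

\bibitem{AGL19}
M. Axenovich, J. Goldwasser, B. Lidick\'y, R. R. Martin, D. Offner,
J. Talbot, and M. Young, Polychromatic colorings on the integers,
\textit{Integers} 19 (2019) \#A18; arXiv:1704.00042.

\bibitem{BJR11}
B. Bollob\'as, S. Janson, and O. Riordan, On covering by translates of a set,
\textit{Random Structures Algorithms} 38 (2011) 33--67.

\bibitem{CGSY20}
E. Curl, J. Goldwasser, J. Sampson, and M. Young, The polychromatic number of
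small subsets of the integers modulo $n$, arXiv:2007.14468.

\bibitem{DC79}
M. Doob and D. Cvetkovi\'c, On spectral characterizations and embeddings of
graphs, \textit{Linear Algebra Appl.} 27 (1979) 17--26.

\bibitem{HS16}
D. G. Harris and A. Srinivasan, A note on near-optimal coloring of shift
hypergraphs, \textit{Random Structures Algorithms} 48 (2016) 53--56.

\bibitem{New67}
D. J. Newman, Complements of finite sets of integers,
\textit{Michigan Math. J.} 14 (1967) 481--486.

\bibitem{PS24}
G. Perarnau and O. Serra, The Lonely Runner Conjecture turns 60,
arXiv:2409.20160.

\bibitem{Wei76}
G. Weinstein, Some covering and packing results in number theory,
\textit{J. Number Theory} 8 (1976) 193--205.

\end{thebibliography}

\end{document}
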